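\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=red]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Proxy-SVARs at every identification strength]{Sharp Inference in proxy-SVARs with non-Gaussian Shocks at Every Identification Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Gaussianity locates the structural shocks of a VAR, and an external instrument tells us which of them is the shock of interest. Junare (2026) combines the two sources and obtains uniformly valid Wald inference when the strength of each is bounded away from zero. We determine what the combination delivers when either or both may be arbitrarily weak. With one proxy of relevance $\psi$, Wald inference on unit-effect impulse responses from an optimally weighted hybrid estimator is valid whenever $T\psi^2\to\infty$. No condition on skewness or kurtosis and no rank condition is needed. The threshold is exact: if $T\psi^2$ stays bounded, no estimator of the target column is consistent, however non-Gaussian the shocks are. This disproves the claim that the hybrid estimator is consistent under local-to-zero relevance, and we compute the smallest attainable probability of choosing the wrong shock. We then construct one confidence set that is uniformly valid over all strengths of both sources and coincides asymptotically with the Wald interval whenever $T\psi^2\to\infty$. With serially independent innovations, it consistently excludes every false value that any valid set can consistently exclude, and above the threshold its length for impact responses is optimal, including the constant. The results cover several proxies.
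\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Impulse responses in a structural vector autoregression (SVAR) depend on an impact matrix $B$ that the innovation covariance determines only up to a rotation. One way to find the column of interest is an external instrument, or proxy, correlated with the target shock and with no other \citep{mertens2013, stock2018}. Another is to use cumulants of order three and four, which determine the columns of $B$ up to sign and order when enough shocks are non-Gaussian \citep{comon1994}. Either source can be weak in macroeconomic samples \citep{msw2021, mpq2022}, so it is natural to use both.

\citet{junare2026} does this in a hybrid GMM framework. He assumes that at least $n-1$ of the $n$ shocks are skewed and that at least $n-1$ have excess kurtosis of one sign. His Proposition 2.1 gives global identification. His Proposition 3.2 gives uniformly valid Wald inference when the proxy relevance and the smallest singular value of the non-Gaussian Jacobian exceed fixed positive constants. His Proposition 3.1 states that consistency and asymptotic normality survive when relevance is of order $T^{-1/2}$. He leaves two problems open: the behavior of the estimator when either source may be weak, and direct estimation of the target column when only some shocks are non-Gaussian.

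We resolve both problems. The answer depends on one number, the \emph{labeling strength} $\rho$. If shock $1$ is the target and $\psi_j$ is the relevance of the proxy for shock $j$, with $\psi_j=0$ when there is none, then
\begin{equation}\label{eq:rhointro}
\rho^2=\psi_1^2+\min_{j\ge2}\psi_j^2 .
\end{equation}
Skewness and kurtosis do not enter $\rho$. There are three main results.

\textit{First}, an optimally weighted hybrid estimator of a unit-effect impulse response has a standard normal $t$-ratio whenever $T\rho^2\to\infty$ (Proposition~\ref{prop:wald}). The divergence may be arbitrarily slow. The cumulants may be zero, have mixed signs, or vanish at different rates, and the cross-cumulants among the non-target shocks are unrestricted. The proxy-only estimator is known to be asymptotically normal when $T\psi_1^2\to\infty$. What we add is that the precision supplied by the cumulants can be used on this whole range at no cost in validity.

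\textit{Second}, the threshold cannot be lowered (Proposition~\ref{prop:impossible}). If $T\rho^2$ is bounded, no estimator of the target column is consistent. With one proxy of relevance $c/\sqrt T$ and standard normal noise, the smallest asymptotic probability of selecting the wrong shock, averaged over the $n$ possible targets, is
\[
1-\int\Phi(y+c)^{n-1}\,d\Phi(y)>0 .
\]
Proposition 3.1(ii) of \citet{junare2026} is therefore false as stated.

\textit{Third}, one confidence set works on both sides of the threshold. Its coverage is uniform with no lower bound on either source, and it is asymptotically the Wald interval whenever $T\rho^2\to\infty$ (Proposition~\ref{prop:robust}). We characterize exactly which false values it consistently excludes. With serially independent innovations, no valid procedure does so for any other value. Above the threshold, no valid procedure is shorter for impact responses, even by a constant factor (Proposition~\ref{prop:optimal}).

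Section~\ref{sec:method} sets out the model, a two-sided formula for global identification strength, and the estimator. Section~\ref{sec:weak} establishes the threshold. Section~\ref{sec:robust} gives the confidence set and the lower bounds, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:prelim} collects notation and three lemmas, and Appendix~\ref{app:proofs} proves the propositions.

\subsection{Related Literature}

The closest paper is \citet{junare2026}. The idea of using only the moment conditions that involve the target shock comes from his Anderson--Rubin (AR) sets, which are identification-robust but conservative for a single response. \citet{keweloh2023} combine proxies with non-Gaussianity in a Bayesian model and, following \citet{bertsche2022}, label the shock by its correlation with the proxy. \citet{schlaak2023} and \citet{afn2024} combine proxies with heteroskedasticity. \citet{acf2024} use proxies for the non-target shocks, which is the role of the second term in \eqref{eq:rhointro}. Inference robust to one weak source is developed by \citet{msw2021} for proxies, and by \citet{drautzburg2023} and \citet{hoesch2024} for non-Gaussianity.

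Qualitative identification from cumulants is studied by \citet{comon1994}, \citet{guay2021} and \citet{mesters2024}. \citet{auddy2020} prove gap-free perturbation bounds for orthogonally decomposable tensors. Our Proposition~\ref{prop:ident} is an elementary two-sided relative of those bounds that includes the proxies.

Our confidence set builds on the conditioning argument of \citet{moreira2003}, the score statistic of \citet{kleibergen2005} and the refined projection of \citet{chaudhuri2011}. \citet{dandrews2017} makes the significance level data-dependent and obtains uniform validity together with efficiency under strong identification; see also \citet{iandrews2018}. Our contribution here is efficiency down to the exact consistency threshold, with matching lower bounds. Score statistics with several identification rates are analyzed by \citet{ag2017}; in our setting a short argument with polynomials suffices. Estimation with mixed rates is studied by \citet{antoine2012} and \citet{dovonon2022}. In that literature nonlinearity is usually controlled by requiring rates faster than $T^{1/4}$. We need no such condition, because rotations control the curvature of the model, a quantity emphasized by \citet{am2016}. The lower bounds use classical contiguity and least favorable submodels, in the tradition of \citet{dufour1997} and \citet{chamberlain1987}.

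\section{Hybrid minimum-distance methodology}\label{sec:method}

This section writes the proxy and cumulant conditions as one linear restriction on reduced-form moments, indexed by the direction of the target shock. We measure how far a false direction is from satisfying that restriction (Proposition~\ref{prop:ident}) and define the estimator.

\subsection{SVAR setup}
Let $n\ge2$ and
\[
y_t=\nu+A_1y_{t-1}+\dots+A_py_{t-p}+u_t,\qquad u_t=B\varepsilon_t,\qquad t=1,\dots,T .
\]
\begin{assumption}\label{as:var}
The VAR is stable, $B$ is nonsingular, $\E\varepsilon_t=0$, $\E\varepsilon_t\varepsilon_t'=I_n$, and $\varepsilon_t$ has finite fourth moments.
\end{assumption}
Write $B=HQ$, where $H$ is the lower Cholesky factor of $\E u_tu_t'$ and $Q=(q_1,\dots,q_n)$ is orthogonal. The vector $\theta$ collects the slopes $A_1,\dots,A_p$ and the free entries of $H$. The target is shock $1$, and its true direction is $q_0=q_1$. Directions are unit vectors taken up to sign, so angles between them lie in $[0,\pi/2]$.

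Let $\Xi_h$ be the $h$th moving-average coefficient of the VAR. The response of variable $i$ at horizon $h$ to a target shock that raises variable $1$ by one unit on impact is $\beta_0=f(\theta_0,q_0)$, where
\begin{equation}\label{eq:f}
f(\theta,q)=\frac{b(\theta)'q}{e_1'q},\qquad b(\theta)=\frac{H'\Xi_h'e_i}{H_{11}} .
\end{equation}
This is the unit-effect normalization of \citet{stock2018}. It requires $B_{11}\ne0$.

\subsection{Proxy identification}
We observe $k$ proxies $m_t$, with $1\le k\le n$. The first is for the target shock, and any others are for non-target shocks.
\begin{assumption}\label{as:proxy}
$\E[m_{1,t}\varepsilon_{j,t}]=0$ for $j\ge2$, and $\E[m_{l,t}\varepsilon_{1,t}]=0$ for $2\le l\le k$.
\end{assumption}
Relevance is not assumed. Put $\pi_l=\E[m_{l,t}H^{-1}u_t]$ and define
\begin{equation}\label{eq:rho}
\rho^2=\|\pi_1\|^2+\sigma_{n-1}^2(\pi_2,\dots,\pi_k),
\end{equation}
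where $\sigma_{n-1}$ is the $(n-1)$th largest singular value, equal to zero if $k<n$.

\subsection{Identification through non-Gaussianity}
\begin{assumption}\label{as:cum}
Every cumulant of $\varepsilon_t$ of order three or four that involves both $\varepsilon_{1,t}$ and another shock is zero.
\end{assumption}
Assumptions~\ref{as:var}--\ref{as:cum} are maintained throughout. The \emph{diagonal model} is the submodel in which all cross-cumulants of orders three and four vanish and $\E[m_{l,t}\varepsilon_t]=\psi_le_l$ for each $l$. In that model, let $\kappa_{3,j}$ and $\kappa_{4,j}$ be the skewness and excess kurtosis of shock $j$, put $\kappa_j^2=\kappa_{3,j}^2+\kappa_{4,j}^2$, and set $\psi_j=0$ for $j>k$. Then \eqref{eq:rho} reduces to \eqref{eq:rhointro}. \citet{junare2026} works in the diagonal model with relevance and non-Gaussianity added.

Let $K_d$ be the cumulant tensor of order $d$ of $H^{-1}u_t$, and put $\mu=(\pi_1,\dots,\pi_k,K_3,K_4)$, with the Frobenius norm. We regard \eqref{eq:rho} as a function $\rho(\mu)$; without an argument, $\rho$ is its value at the true $\mu_0$. For a unit vector $q$, let $L_q$ be the linear space of all $\mu$ with
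\[
\pi_1\in\R q,\qquad \pi_2,\dots,\pi_k\perp q,\qquad K_d\in\R q^{\otimes d}\oplus\mathrm{Sym}^d(q^\perp)\quad(d=3,4).
\]
Assumptions~\ref{as:proxy} and~\ref{as:cum} say exactly that $\mu_0\in L_{q_0}$.

\subsection{Global identification of $B$}
The population evidence against a direction $q$ is $D(q)=\dist(\mu_0,L_q)$. In the diagonal model, put $x=Q'q$ and
\begin{equation}\label{eq:Delta}
\Delta(q)^2=\psi_1^2(1-x_1^2)+\sum_{j\ge2}\psi_j^2x_j^2+\sum_{j\ge1}\kappa_j^2x_j^2(1-x_j^2).
\end{equation}

\begin{proposition}[Global identification strength]\label{prop:ident}
For every unit vector $q$:
\begin{enumerate}[(i)]
\item $D(q)\ge\rho\sin\angle(q,q_0)$.
\item In the diagonal model, $\Delta(q)\le D(q)\le4\Delta(q)$.
\item In the diagonal model, there is a moment vector $\mu^*$ of diagonal form with target direction $q$, the same $\psi_1,\dots,\psi_k$, and the same pairs $(\kappa_{3,j},\kappa_{4,j})$ up to order, such that $\|\mu^*-\mu_0\|\le C_n\Delta(q)$. Here $C_n$ depends only on $n$.
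\end{enumerate}
\end{proposition}

\begin{corollary}[Necessary and sufficient conditions]\label{cor:ident}
In the diagonal model, the target column is identified up to sign if and only if $\rho>0$. If $\psi_1,\dots,\psi_k$ are nonzero, the last $n-k$ columns are identified up to signed permutation if and only if at most one of the corresponding shocks has $\kappa_j=0$.
\end{corollary}
\noindent\textit{Proof.} See Appendix~\ref{app:ident}.

The corollary replaces the skewness and common-sign kurtosis conditions in Proposition 2.1 of \citet{junare2026} by the classical condition, imposed only on shocks without a proxy. The quantitative formula \eqref{eq:Delta} says more. Its last sum vanishes at \emph{every} column of $Q$. Cumulants thus push a candidate toward some column, and only the proxies can choose among columns.

\subsection{Minimum-distance estimation}\label{sec:est}
Let $\eta=(\theta,\mu)$, and let $\hat\eta$ be its sample analogue from OLS with an intercept. The data-generating process $P_T$, including $B$ and hence $\eta_0$, $q_0$ and $\rho$, may change with $T$.

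\subsubsection{Regularity conditions}
Put $X_t=(u_t',m_t')'$. Let $\phi(X_t)$ list the distinct monomials in $u_t$ of degrees one to four and the products $m_{l,t}u_{j,t}$. Let $x_t$ be the demeaned vector of $p$ lags of the stationary solution of the VAR. A sequence $(P_T)$ is \emph{regular} if the following hold for some $\delta>0$, with bounds that do not depend on $T$.
\begin{enumerate}[(1)]
\item $(\nu,\theta_0)$ lies in a compact set on which the VAR is stable and $H$ has positive diagonal. The initial values have bounded moments of order $8+4\delta$.
\item $X_t$ is strictly stationary, $\E[u_t\mid X_{t-1},X_{t-2},\dots]=0$, and $\E\|u_t\|^{8+4\delta}+\E\|m_t\|^{4+2\delta}$ is bounded. The strong mixing coefficients are bounded by a nonincreasing sequence $\bar\alpha(j)$ with $\sum_j\bar\alpha(j)^{\delta/(2+\delta)}<\infty$.
\item The eigenvalues of the long-run variance of $\omega_t=(x_t\otimes u_t,\phi(X_t))$ are bounded away from zero.
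\end{enumerate}
Condition (2) is that of \citet{junare2026}. Condition (3) is his nonsingularity condition, applied to a longer list of moments. It allows Gaussian shocks and irrelevant proxies. A limit that holds along all regular sequences holds uniformly over any class of processes with common bounds in (1)--(3). We call a sequence \emph{i.i.d.} if $X_1,X_2,\dots$ are i.i.d.\ and independent of the initial values.

Lemma~\ref{lem:first} shows that $Z_T=\sqrt T(\hat\eta-\eta_0)$ is asymptotically normal with a well-conditioned variance $\Omega_T$, and gives a consistent estimator $\hat\Omega$. Any other consistent estimator may be used. Results on the length of an interval use one further condition.

\begin{assumption}\label{as:f}
$|e_1'q_0|$ and $\dist(b(\theta_0),\R e_1)$ are bounded away from zero.
\end{assumption}
The first part keeps the normalization meaningful. The second excludes responses that do not depend on $q$, for which there is no identification problem.

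\subsubsection{The estimator and its standard error}
Put $\hat W=\hat\Omega^{-1}$ and $|v|_W^2=v'Wv$, and define
\[
\AR(\theta,q)=T\min_{\mu\in L_q}|\hat\eta-(\theta,\mu)|_{\hat W}^2 .
\]
The minimizer $\bar\mu(\theta,q)$ is a linear GLS estimate. Let $(\tilde\theta,\tilde q)$ minimize $\AR$, and put $\tilde\beta=f(\tilde\theta,\tilde q)$. For fixed $q$ the problem is quadratic, so the nonlinear search has dimension $n-1$.

An orthogonal matrix $R$ acts on $\mu$ by rotating every vector and every tensor index. We write this as $R\cdot\mu$. For skew-symmetric $M$, let $M*\mu$ be the derivative of $e^{rM}\cdot\mu$ at $r=0$. For $a\perp q$, put $M_{q,a}=aq'-qa'$. A \emph{model point} is a triple $(\theta,q,\mu)$ with $\mu\in L_q$. The Jacobian of the model there is
\[
G\xi=(\dot\theta,\;M_{q,a}*\mu+\dot\mu),\qquad \xi=(\dot\theta,a,\dot\mu),\quad a\perp q,\quad\dot\mu\in L_q .
\]
Let $\nabla$ be the gradient of $f$ with respect to $\xi$; its $\dot\mu$-component is zero. When $G$ is injective, define
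\begin{equation}\label{eq:w}
w=G(G'WG)^{-1}\nabla,\qquad s^2=|w|_W^2=\nabla'(G'WG)^{-1}\nabla .
\end{equation}
We write $\tilde s$ for $s$ at the estimate with $W=\hat W$, and $w_T,s_T$ for $w,s$ at the truth with $W=\Omega_T^{-1}$.

\section{Behavior under weak proxies and weak non-Gaussianity}\label{sec:weak}

We show that $T\rho^2\to\infty$ is sufficient for standard inference and, in the diagonal model, necessary even for consistency.

\subsection{Uniform validity of standard inference}

\begin{proposition}[Wald inference without a rank condition]\label{prop:wald}
Along every regular sequence, $D(\tilde q)=O_p(T^{-1/2})$. If also Assumption~\ref{as:f} holds and $T\rho^2\to\infty$, then
\[
\frac{\sqrt T(\tilde\beta-\beta_0)}{\tilde s}\xrightarrow{d}\mathcal N(0,1),\qquad \frac{\tilde s}{s_T}\xrightarrow{p}1 .
\]
In the diagonal model, with $g_0=(b(\theta_0)-\beta_0e_1)/e_1'q_0$, we then have
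\begin{equation}\label{eq:order}
s_T^2\asymp\sum_{j\ge2}\frac{(g_0'q_j)^2}{\lambda_1^2+\lambda_j^2},\qquad \lambda_j^2=\psi_j^2+3\kappa_{3,j}^2+4\kappa_{4,j}^2 .
\end{equation}
\end{proposition}
\noindent\textit{Proof.} See Appendix~\ref{app:wald}.

Compared with Proposition 3.2 of \citet{junare2026}, the lower bound on the non-Gaussian Jacobian is gone, and the lower bound on relevance may tend to zero at any rate slower than $T^{-1/2}$. For example, take one proxy with $\psi_1=T^{-1/2}\log T$, a target shock with fixed nonzero excess kurtosis, and Gaussian non-target shocks. By \eqref{eq:order} the hybrid estimator converges at rate $\sqrt T$. The proxy-only estimator converges at rate $\log T$.

\subsection{Failure under local-to-zero relevance}

\begin{proposition}[The threshold is exact]\label{prop:impossible}
\leavevmode
\begin{enumerate}[(i)]
\item Let $(P_T)$ be any regular i.i.d.\ sequence in the diagonal model with $T\rho^2$ bounded. There is another such sequence, mutually contiguous with it and with the same $\theta_0$, $K_3$, $K_4$ and $\psi_1,\dots,\psi_k$, whose target direction is orthogonal to $q_0$. No estimator of the target direction is consistent along both.
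\item Fix a stable VAR whose matrix $B$ has a positive first row and whose shocks are i.i.d.\ over time. Under $P^j_T$, let the single proxy be $m_t=cT^{-1/2}\varepsilon_{j,t}+v_t$, where $c>0$ and $v_t$ is i.i.d.\ $\mathcal N(0,1)$, independent of the process $y_t$. Every estimator $\check q$ satisfies
\[
\limsup_{T\to\infty}\frac1n\sum_{j=1}^nP_T^j\bigl(\angle(\check q,q_j)<\pi/4\bigr)\le\int\Phi(y+c)^{n-1}\,d\Phi(y)<1 .
\]
Given any estimator of $B$ that is consistent up to column order, the bound is attained by selecting the estimated shock with the largest sample covariance with $m_t$.
\end{enumerate}
\end{proposition}
\noindent\textit{Proof.} See Appendix~\ref{app:impossible}.

Take independent standardized $\chi^2$ shocks in part (ii). Order shock $j$ first, and change the sign of another column if needed to make $\det Q=1$. Each $P_T^j$ then satisfies the hypotheses of Proposition 3.1 of \citet{junare2026}, so the consistency asserted there fails for at least one $j$. The proof given there takes the limiting criterion to have a unique minimizer. Under local-to-zero relevance, however, the proxy moments vanish in the limit and every reordering of the columns is a minimizer. What survives, for our estimator, is $\Delta(\tilde q)=O_p(T^{-1/2})$: under his non-Gaussianity conditions, $\tilde q$ is close to \emph{some} column of $Q$.

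The effect is easy to miss in simulations. At $n=3$ and $c=4.48$, the signal-to-noise ratio in his weak-proxy design, the minimal error probability is at most $2\Phi(-c/\sqrt2)<0.002$. At $n=6$ and $c^2=8$ it is about $0.08$.

\section{Inference at every identification strength}\label{sec:robust}

A researcher does not know which side of the threshold applies. This section gives one procedure for both sides and shows in what sense it cannot be improved.

\subsection{An identification-robust and efficient confidence set}
Fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha/2)$. For $(\theta,q)$ with $H_{11}>0$ and $e_1'q\ne0$, evaluate \eqref{eq:w} at $(\theta,q,\bar\mu)$, where $\bar\mu=\bar\mu(\theta,q)$ and $W=\hat W$. Define
\[
S(\theta,q)=\frac{\sqrt T\,w'\hat W\{\hat\eta-(\theta,\bar\mu)\}}{s},\qquad
\gamma(\theta,q)=\frac{\alpha}{2+T\rho(\bar\mu)^2},
\]
with $S=0$ if $G$ is not injective or $\nabla=0$. Let $r_0=\dim\eta-\dim L_q$. We \emph{accept} $(\theta,q)$ if
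\begin{equation}\label{eq:accept}
\AR(\theta,q)\le\chi^2_{r_0,\,1-\gamma(\theta,q)}\qquad\text{and}\qquad S(\theta,q)^2\le\chi^2_{1,\,1-\alpha+\gamma(\theta,q)},
\end{equation}
and we let $\mathcal C_T$ be the set of values $f(\theta,q)$ at accepted pairs. The first test removes distant directions, including wrong labels. The second determines the length. The share of $\alpha$ spent on the first test shrinks as the label becomes certain.

Call a confidence set \emph{valid} if its limiting coverage of $\beta_0$ is at least $1-\alpha$ along every regular sequence with $B_{11}\ne0$.

\begin{proposition}[Uniform coverage without loss of efficiency]\label{prop:robust}
\leavevmode
\begin{enumerate}[(i)]
\item $\mathcal C_T$ is valid.
\item Along every regular sequence that satisfies Assumption~\ref{as:f} and $T\rho^2\to\infty$, and for every $\epsilon\in(0,1)$, with probability tending to one
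\[
\bigl[\tilde\beta\pm(1-\epsilon)z\tilde s/\sqrt T\bigr]\subset\mathcal C_T\subset\bigl[\tilde\beta\pm(1+\epsilon)z\tilde s/\sqrt T\bigr].
\]
\end{enumerate}
\end{proposition}
\noindent\textit{Proof.} See Appendix~\ref{app:robust}.

\subsection{Optimality}
For a candidate response $\beta$, put
\[
d_T(\beta)=\sqrt T\,\inf\{D(q):f(\theta_0,q)=\beta\}.
\]
In the diagonal model, \eqref{eq:Delta} gives this quantity within a factor of four. The competing procedures below may use the data in any way.

\begin{proposition}[Matching lower bounds]\label{prop:optimal}
Let $(P_T)$ be regular and satisfy Assumption~\ref{as:f}, and let $\beta_T$ be real numbers.
\begin{enumerate}[(i)]
\item If $d_T(\beta_T)\to\infty$, then $P_T(\beta_T\in\mathcal C_T)\to0$.
\item If $(P_T)$ is i.i.d.\ and $d_T(\beta_T)\not\to\infty$, no valid set $\mathcal C_T'$ satisfies $P_T(\beta_T\in\mathcal C'_T)\to0$.
\item Let $(P_T)$ be i.i.d.\ with $T\rho^2\to\infty$, and suppose that $h=0$ or $s_T\to\infty$. For $\ell_0<2z$, no valid set satisfies $P_T(\operatorname{diam}\mathcal C_T'\le\ell_0s_T/\sqrt T)\to1$.
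\item Let $(P_T)$ lie in the diagonal model. Then (ii) also holds for sets that are valid only in that model. So does (iii), if $(\varepsilon_{1,t},m_{1,t})$ is independent of the remaining shocks and proxies.
\end{enumerate}
\end{proposition}
\noindent\textit{Proof.} See Appendix~\ref{app:optimal}.

These bounds hold along each sequence, so they are stronger than worst-case statements. By part (iv), the restrictions that \citet{junare2026} places on the non-target shocks cannot improve the rate of a uniformly valid procedure. Under independence they cannot improve the constant either.

\begin{remark}[Other functionals]
Let $f$ be any smooth function that is even in $q$, such as a sign-normalized response to a one-standard-deviation shock. Proposition~\ref{prop:robust}(i) holds with the same proof. Suppose that near the truth $f$ has bounded first and second derivatives and a gradient bounded away from zero. Suppose also that $\|M_{q_0,a}*\mu_0\|\ge c\|a\|$, as holds in the class considered by \citet{junare2026}. Then the normal limit in Proposition~\ref{prop:wald} and Proposition~\ref{prop:robust}(ii) hold for $f$ whenever $T\rho^2\to\infty$. Indeed, $\|a\|\le C\epsilon$ in the proof of Lemma~\ref{lem:linear}, and Taylor's theorem replaces Steps 2 and 4.
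\end{remark}

\begin{remark}[Common volatility]
Shared volatility makes the cumulants of $(\varepsilon_{1,t},\varepsilon_{1,t},\varepsilon_{j,t},\varepsilon_{l,t})$, $j,l\ge2$, nonzero in general \citep{mpq2022}. They can be left unrestricted by enlarging $L_q$. The facts in Appendix~\ref{app:rot} still hold. Hence so do the normal limit in Proposition~\ref{prop:wald} and all of Proposition~\ref{prop:robust}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

In the diagonal model, the two sources of identification do different jobs. The proxies alone decide whether the target column can be estimated consistently, and the condition is $T\rho^2\to\infty$. Once it holds, proxies and cumulants together determine the precision, and Wald inference needs no assumption on the degree of non-Gaussianity. The set $\mathcal C_T$ remains valid when the condition fails and has no first-order cost when it holds.

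Our results have limits. The lower bounds are proved at serially independent processes. At horizons $h\ge1$ with bounded $s_T$ we obtain the optimal rate, but do not claim the optimal constant, since the slopes are estimated by OLS. We treat one target shock at a time and maintain proxy exogeneity. Finally, the theory is asymptotic, and we have not studied how well $\hat\Omega$, which involves eighth moments, performs in short samples.

\begin{thebibliography}{99}
\small
\bibitem[D.~Andrews(2017)]{dandrews2017} Andrews, D. W. K. (2017). Identification-robust subvector inference. Cowles Foundation Discussion Paper 2105.
\bibitem[D.~Andrews and Guggenberger(2017)]{ag2017} Andrews, D. W. K. and Guggenberger, P. (2017). Asymptotic size of Kleibergen's LM and conditional LR tests for moment condition models. \emph{Econometric Theory}, 33:1046--1080.
\bibitem[I.~Andrews(2018)]{iandrews2018} Andrews, I. (2018). Valid two-step identification-robust confidence sets for GMM. \emph{Review of Economics and Statistics}, 100:337--348.
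\bibitem[I.~Andrews and Mikusheva(2016)]{am2016} Andrews, I. and Mikusheva, A. (2016). A geometric approach to nonlinear econometric models. \emph{Econometrica}, 84:1249--1264.
\bibitem[Angelini et~al.(2024a)]{acf2024} Angelini, G., Cavaliere, G., and Fanelli, L. (2024a). An identification and testing strategy for proxy-SVARs with weak proxies. \emph{Journal of Econometrics}, 238:105604.
\bibitem[Angelini et~al.(2024b)]{afn2024} Angelini, G., Fanelli, L., and Neri, L. (2024b). Invalid proxies and volatility changes. arXiv:2403.08753.
\bibitem[Antoine and Renault(2012)]{antoine2012} Antoine, B. and Renault, E. (2012). Efficient minimum distance estimation with multiple rates of convergence. \emph{Journal of Econometrics}, 170:350--367.
\bibitem[Auddy and Yuan(2020)]{auddy2020} Auddy, A. and Yuan, M. (2020). Perturbation bounds for (nearly) orthogonally decomposable tensors. arXiv:2007.09024.
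\bibitem[Bertsche and Braun(2022)]{bertsche2022} Bertsche, D. and Braun, R. (2022). Identification of structural vector autoregressions by stochastic volatility. \emph{Journal of Business \& Economic Statistics}, 40:328--341.
\bibitem[Chamberlain(1987)]{chamberlain1987} Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics}, 34:305--334.
\bibitem[Chaudhuri and Zivot(2011)]{chaudhuri2011} Chaudhuri, S. and Zivot, E. (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. \emph{Journal of Econometrics}, 164:239--251.
\bibitem[Comon(1994)]{comon1994} Comon, P. (1994). Independent component analysis, a new concept? \emph{Signal Processing}, 36:287--314.
\bibitem[Dovonon et~al.(2022)]{dovonon2022} Dovonon, P., Atchad\'e, Y. F., and Doko Tchatoka, F. (2022). Efficiency bounds for moment condition models with mixed identification strength. Working paper.
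\bibitem[Drautzburg and Wright(2023)]{drautzburg2023} Drautzburg, T. and Wright, J. H. (2023). Refining set-identification in VARs through independence. \emph{Journal of Econometrics}, 235:1827--1847.
\bibitem[Dufour(1997)]{dufour1997} Dufour, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. \emph{Econometrica}, 65:1365--1387.
\bibitem[Guay(2021)]{guay2021} Guay, A. (2021). Identification of structural vector autoregressions through higher unconditional moments. \emph{Journal of Econometrics}, 225:27--46.
\bibitem[Hoesch et~al.(2024)]{hoesch2024} Hoesch, L., Lee, A., and Mesters, G. (2024). Locally robust inference for non-Gaussian SVAR models. \emph{Quantitative Economics}, 15:523--570.
\bibitem[Ibragimov(1962)]{ibragimov1962} Ibragimov, I. A. (1962). Some limit theorems for stationary processes. \emph{Theory of Probability and Its Applications}, 7:349--382.
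\bibitem[Junare(2026)]{junare2026} Junare, P. S. (2026). Identification and inference in proxy-SVARs with non-Gaussian shocks. arXiv:2609.14398.
\bibitem[Keweloh et~al.(2023)]{keweloh2023} Keweloh, S. A., Klein, M., and Pr\"user, J. (2023). Estimating fiscal multipliers by combining statistical identification with potentially endogenous proxies. arXiv:2302.13066.
\bibitem[Kleibergen(2005)]{kleibergen2005} Kleibergen, F. (2005). Testing parameters in GMM without assuming that they are identified. \emph{Econometrica}, 73:1103--1123.
\bibitem[Mertens and Ravn(2013)]{mertens2013} Mertens, K. and Ravn, M. O. (2013). The dynamic effects of personal and corporate income tax changes in the United States. \emph{American Economic Review}, 103:1212--1247.
\bibitem[Mesters and Zwiernik(2024)]{mesters2024} Mesters, G. and Zwiernik, P. (2024). Non-independent components analysis. \emph{Annals of Statistics}, 52:2506--2528.
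\bibitem[Montiel Olea et~al.(2022)]{mpq2022} Montiel Olea, J. L., Plagborg-M{\o}ller, M., and Qian, E. (2022). SVAR identification from higher moments: Has the simultaneous causality problem been solved? \emph{AEA Papers and Proceedings}, 112:481--485.
\bibitem[Montiel Olea et~al.(2021)]{msw2021} Montiel Olea, J. L., Stock, J. H., and Watson, M. W. (2021). Inference in structural vector autoregressions identified with an external instrument. \emph{Journal of Econometrics}, 225:74--87.
\bibitem[Moreira(2003)]{moreira2003} Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica}, 71:1027--1048.
\bibitem[Schlaak et~al.(2023)]{schlaak2023} Schlaak, T., Rieth, M., and Podstawski, M. (2023). Monetary policy, external instruments, and heteroskedasticity. \emph{Quantitative Economics}, 14:161--200.
\bibitem[Stock and Watson(2018)]{stock2018} Stock, J. H. and Watson, M. W. (2018). Identification and estimation of dynamic causal effects in macroeconomics using external instruments. \emph{Economic Journal}, 128:917--948.
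\end{thebibliography}

\appendix

\section{Preliminary notation and key lemmas}\label{app:prelim}

Positive constants $c,C$ may change from line to line. They depend only on the dimensions, $h$, $\alpha$ and the bounds in the assumptions, and never on $\rho$ or on a lower bound for the cumulants. The symbol $\asymp$ means that a ratio lies between two such constants. The norm $\|\cdot\|$ is Euclidean, $\langle v,\tilde v\rangle_W=v'W\tilde v$, and $N=\sqrt T\rho$. Along a regular sequence, $\|\mu_0\|$ and $\rho$ are bounded. The function $\rho(\cdot)$ is $1$-Lipschitz and positively homogeneous.

\subsection{Rotations and the Jacobian}\label{app:rot}
The action of $R$ is an isometry, $R\cdot L_q=L_{Rq}$, and $L_{-q}=L_q$. The matrix $M=M_{q,a}$ has operator norm $\|a\|$, and $M*\mu$ applies it to one index at a time. Hence, for every $\mu$,
\begin{equation}\label{eq:action}
\|M*\mu\|\le4\|a\|\,\|\mu\|,\qquad \|e^{M}\cdot\mu-\mu\|\le4\|a\|\,\|\mu\| .
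\end{equation}
In particular $D$ is Lipschitz in $q$.

Now let $\mu\in L_q$. The matrix $M$ maps $q$ into $q^\perp$ and $q^\perp$ into $\R q$, so it changes by exactly one the number of indices along $q$. Therefore $M*\mu\perp L_q$. Also $M\pi_1=(q'\pi_1)a$, and $M\pi_l=-(a'\pi_l)q$ for $l\ge2$. Consequently
\begin{equation}\label{eq:G}
\|G\xi\|^2=\|\dot\theta\|^2+\|M_{q,a}*\mu\|^2+\|\dot\mu\|^2,\qquad \|M_{q,a}*\mu\|\ge\rho(\mu)\|a\| .
\end{equation}
Thus $G$ is injective when $\rho(\mu)>0$.

The vector $w$ in \eqref{eq:w} is the unique element of the range of $G$ with $\langle w,G\xi\rangle_W=\nabla'\xi$ for all $\xi$. It does not depend on the basis for $\xi$ or on the sign of $q$. Let $w_1,w_2$ be computed at one model point with two well-conditioned matrices $W_1,W_2$. Taking $G\xi=w_1-w_2$ in the two identities gives
\begin{equation}\label{eq:metric}
\|w_1-w_2\|\le C\|W_1-W_2\|\,\|w_2\|,
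\end{equation}
however ill-conditioned $G$ may be.

\subsection{The reduced form}
\begin{lemma}\label{lem:first}
Along a regular sequence there are matrices $\Omega_T$, with eigenvalues in $[c,C]$, such that $\Omega_T^{-1/2}Z_T\xrightarrow{d}\mathcal N(0,I)$. There is an estimator with $\hat\Omega-\Omega_T\xrightarrow{p}0$ along every regular sequence. For i.i.d.\ sequences, $\Omega_T$ is block diagonal between the slopes and $(H,\mu)$. The second block of $Z_T$ is then $T^{-1/2}\sum_t\chi(X_t)+o_p(1)$, where $\chi$ is the influence function of $(H,\mu)$, viewed as a function of the central moments of $X_t$.
\end{lemma}

\begin{proof}
The effect of the initial values decays geometrically and changes each average below by $O_p(T^{-1})$. We therefore use the stationary solution.

\emph{Averages.} Let $F_t$ be a monomial in $(X_t,x_t,X_{t-j},x_{t-j})$, with $0\le j\le\lceil\log T\rceil$, of degree at most eight when proxies count twice. Then $\E|F_t|^{1+\delta/2}\le C$. Cut the moving-average representation of $x_t$ at $\lceil\log^2T\rceil$ lags, and truncate $F_t$ at $T^{1/4}$. The $L^1$ errors are $O(T^{-1})$ and $O(T^{-\delta/8})$. By mixing, the average of what remains has variance $O(T^{-1/2}\log^2T)$. So the average of $F_t$ differs from its mean by $O(T^{-c})$ in $L^1$, uniformly in $j$.

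\emph{Normal limit.} The block $x_t\otimes u_t$ is a martingale difference sequence. Together with the covariance inequality for mixing variables, this bounds the $j$th autocovariance of $\omega_t$ by $C\bar\alpha(j)^{\delta/(2+\delta)}$. Cut $x_t$ at a large fixed lag, and then truncate $\omega_t$ at a large fixed level. Each step changes $T^{-1/2}\sum_t(\omega_t-\E\omega_t)$ by an arbitrarily small amount in $L^2$, uniformly in $T$. For the first step this follows from the martingale property, and for the second from dominated convergence in the sum of autocovariances. The remaining array is bounded and stationary in each row, and $j\bar\alpha(j)\to0$. Bernstein's blocking argument with blocks of length $o(\sqrt T)$, as in \citet{ibragimov1962}, gives a normal limit along every subsequence on which its variance converges.

\emph{Expansion.} Write $A=(A_1,\dots,A_p)$. The matrix $\Gamma=\E x_tx_t'$ is continuous in $\theta$ and positive definite. We have
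\[
\hat A-A=T^{-1}\textstyle\sum_tu_tx_t'\,\Gamma^{-1}+o_p(T^{-1/2}),\qquad \hat u_t=u_t-\bar u-(\hat A-A)(x_t-\bar x).
\]
Each residual moment thus equals the corresponding average of $\phi(X_t)$, plus a bounded linear function of $(\bar u,\hat A-A)$, plus $o_p(T^{-1/2})$. The vector $\eta$ is a fixed diffeomorphic function of the slopes, the moments of degrees two to four, and $\E m_tu_t'$. Hence
\[
Z_T=\mathcal D_TT^{-1/2}\textstyle\sum_t(\omega_t-\E\omega_t)+o_p(1)
\]
with $\mathcal D_T$ bounded. Deleting from $\mathcal D_T$ the columns that multiply $u_t$ leaves a block triangular square matrix with bounded inverse. Condition (3) now gives the first claim.

For $\hat\Omega$, use the sample analogue of $\mathcal D_T$ and the Bartlett-kernel estimate, with $\lceil\log T\rceil$ lags, from the centered residual version of $\omega_t$. Its stochastic error is $O_p(T^{-c}\log T)$ by the first step. Its bias vanishes by the summable bound on the autocovariances.

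In the i.i.d.\ case $x_t$ is centered and independent of $X_t$. The coefficient on $\hat A-A$ in the expansion is then zero, and $x_t\otimes u_t$ is uncorrelated with every $\phi(X_{t'})$.
\end{proof}

\subsection{Linearization at the scale $\rho$}
The next lemma is the main technical step. Its errors are relative to the standard error, whose order may lie anywhere between $1$ and $1/\rho$.

\begin{lemma}\label{lem:linear}
Consider a regular sequence with $\rho>0$ that satisfies Assumption~\ref{as:f}, and let $W$ have eigenvalues in $[c,C]$. Let $G_0,w_0,s_0$ be evaluated at the truth.
\begin{enumerate}[(i)]
\item For $v=G_0(\dot\theta,a,\dot\mu)$, put $R=\exp M_{q_0,a}$ and $\eta[v]=(\theta_0+\dot\theta,\,R\cdot(\mu_0+\dot\mu))$. With direction $Rq_0$, this is a model point. It is continuous in $v$, and $\|\eta[v]-\eta_0-v\|\le5\|v\|^2/\rho$.
\item There is $c_0>0$ such that, at every model point with $\epsilon=\|\eta-\eta_0\|\le c_0\rho$,
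\[
|f(\theta,q)-\beta_0-\langle w_0,\eta-\eta_0\rangle_W|\le Cs_0\epsilon^2/\rho,\qquad \|w-w_0\|\le Cs_0\epsilon/\rho .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the model.} With $M=M_{q_0,a}$,
\[
R\cdot(\mu_0+\dot\mu)-\mu_0=R\cdot\dot\mu+\int_0^1e^{rM}\cdot(M*\mu_0)\,dr .
\]
By \eqref{eq:action} and \eqref{eq:G},
\begin{equation}\label{eq:curv}
\|\eta[v]-\eta_0-v\|\le4\|a\|\,\|\dot\mu\|+2\|a\|\,\|M*\mu_0\|\le5\|a\|\,\|v\| .
\end{equation}
Since $\|a\|\le\|v\|/\rho$, part (i) follows.

For (ii), Proposition~\ref{prop:ident}(i) gives $\rho\sin\angle(q,q_0)\le\epsilon$. After a change of sign, $q=Rq_0$ with $R=\exp M_{q_0,a}$ and $\|a\|\le2\epsilon/\rho$. Put $\dot\theta=\theta-\theta_0$ and $\dot\mu=R'\cdot\mu-\mu_0\in L_{q_0}$. Then $\eta=\eta[v]$ for $v=G_0\xi$ and $\xi=(\dot\theta,a,\dot\mu)$. For small $c_0$, \eqref{eq:curv} yields
\begin{equation}\label{eq:v}
\|v\|\le2\epsilon,\qquad \|\eta-\eta_0-v\|\le C\epsilon^2/\rho .
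\end{equation}

\emph{Step 2: the response.} The gradient of $f$ in $q$ is $g=(b(\theta)-f(\theta,q)e_1)/e_1'q$, and $g\perp q$. At the truth it is $g_0$, and $\|g_0\|\ge c$ by Assumption~\ref{as:f}. For $a_1\perp q_0$, the identity defining $w_0$ gives
\begin{equation}\label{eq:dual}
|g_0'a_1|\le Cs_0\|M_{q_0,a_1}*\mu_0\| .
\end{equation}
Taking $a_1=g_0$ shows $s_0\ge c$. Taking $a_1=a$ shows $|g_0'a|\le Cs_0\epsilon$. Now $q=q_0\cos\|a\|+a\sin\|a\|/\|a\|$, so
\[
f(\theta_0,q)-\beta_0=\frac{e_1'q_0}{e_1'q}\,g_0'q=g_0'a\,\{1+O(\|a\|)\}.
\]
Taylor's theorem in $\theta$ then gives
\[
f(\theta,q)-\beta_0=\nabla_0'\xi+O\bigl(\|a\|\,|g_0'a|+\|\dot\theta\|^2+\|\dot\theta\|\,\|a\|\bigr)=\langle w_0,v\rangle_W+O(s_0\epsilon^2/\rho).
\]
With \eqref{eq:v}, this proves the first inequality. In particular $|f(\theta,q)-\beta_0|\le Cs_0\epsilon$.

\emph{Step 3: the Jacobian.} Transport $\xi_1=(\dot\theta_1,a_1,\dot\mu_1)$ from the truth to the new point as $\xi_1^R=(\dot\theta_1,Ra_1,R\cdot\dot\mu_1)$. Since $M_{q,Ra_1}=RM_{q_0,a_1}R'$,
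\[
G\xi_1^R=\bigl(\dot\theta_1,\;R\cdot\{M_{q_0,a_1}*(\mu_0+\dot\mu)+\dot\mu_1\}\bigr).
\]
By \eqref{eq:action}, \eqref{eq:G} and \eqref{eq:v},
\begin{equation}\label{eq:Gpert}
\|G\xi_1^R-G_0\xi_1\|\le4\|a\|\,\|G_0\xi_1\|+4\|a_1\|\,\|\dot\mu\|\le C(\epsilon/\rho)\|G_0\xi_1\| .
\end{equation}

\emph{Step 4: the gradient.} Step 2 gives $g=\{1+O(\|a\|)\}g_0+O(s_0\epsilon)$. The matrix $R$ is a rotation in the plane of $q_0$ and $a$, and both $g_0$ and $a_1$ are orthogonal to $q_0$. Hence
\[
|g_0'(Ra_1-a_1)|=\frac{1-\cos\|a\|}{\|a\|^2}\,|a'a_1|\,|g_0'a|\le Cs_0\epsilon\|a_1\| .
\]
It follows that $|g'Ra_1-g_0'a_1|\le C\|a\|\,|g_0'a_1|+Cs_0\epsilon\|a_1\|$. The gradient in $\theta$ changes by $O(\epsilon/\rho)$. Using \eqref{eq:dual}, $\|a_1\|\le\|G_0\xi_1\|/\rho$ and $s_0\ge c$, we obtain
\begin{equation}\label{eq:gradpert}
|\nabla'\xi_1^R-\nabla_0'\xi_1|\le Cs_0(\epsilon/\rho)\|G_0\xi_1\| .
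\end{equation}
Choose a basis for $\xi_1$ in which $G_0'WG_0=I$, so that $\|\nabla_0\|=s_0$. In the transported basis, \eqref{eq:Gpert} and \eqref{eq:gradpert} say that $G=G_0+O(\epsilon/\rho)$ and $\nabla=\nabla_0+O(s_0\epsilon/\rho)$. Substitution in \eqref{eq:w} proves the second inequality.
\end{proof}

\subsection{Contiguous alternatives}
\begin{lemma}\label{lem:tilt}
Let $(P_T)$ be regular and i.i.d. Let $\eta^*_T=\eta_0+T^{-1/2}v_T$, where $v_T$ is bounded and has zero slope component, and suppose $\mu^*_T\in L_{q^*_T}$. For large $T$ there is a regular i.i.d.\ sequence $(P^*_T)$ with parameter $\eta^*_T$ and target direction $q^*_T$ such that, under $P_T$,
\[
\log\frac{dP_T^*}{dP_T}=v_T'\Omega_T^{-1}Z_T-\tfrac12v_T'\Omega_T^{-1}v_T+o_p(1).
\]
The two sequences are mutually contiguous. If $\mu^*_T$ has diagonal form, $P^*_T$ can be taken in the diagonal model.
\end{lemma}

\begin{proof}
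Drop the slope coordinates, as Lemma~\ref{lem:first} permits, so that $\Omega_T=\E\chi\chi'$. Let $\bar\chi$ be $\chi\mathbf 1\{\|\chi\|\le T^{1/4}\}$ minus its mean. Bounded moments of order $2+\delta$ give $\E\|\chi-\bar\chi\|^2\to0$.

Reweight the law of $X_t$ by $1+\tau'\bar\chi$. The raw moments are affine in $\tau$, with bounded coefficients. So $(H,\mu)$, computed from the central moments, is a function of $\tau$ with uniformly bounded second derivatives on a fixed neighborhood of zero. Its derivative at zero is $\E\chi\bar\chi'=\Omega_T+o(1)$. By the inverse function theorem, it takes exactly the required value at some $\tau_T=T^{-1/2}\{\Omega_T^{-1}v_T+o(1)\}$. The weight is $1+O(T^{-1/4})$ uniformly, so it defines a probability law.

Draw the $X_t$ independently from this law, keep the law of the initial values, and absorb the new mean of $u_t$, which is $O(T^{-1/2})$, into the intercept. The weight lies in $[1/2,2]$, so conditions (1)--(3) persist. Take any $Q$ with first column $q_T^*$; in the diagonal case take the basis in which $\mu^*_T$ has diagonal form. The log likelihood ratio is $\sum_t\log(1+\tau_T'\bar\chi(X_t))$. A second-order expansion and the law of large numbers give the stated formula. Le Cam's first lemma, applied along subsequences, gives mutual contiguity.
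\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:ident} and Corollary~\ref{cor:ident}}\label{app:ident}

\begin{proof}[Proof of the proposition]
\textbf{Part (i).} The proxies contribute $\|\pi_1\|^2\sin^2\angle(q,q_0)+\sum_{l\ge2}(\pi_l'q)^2$ to $D(q)^2$. The vectors $\pi_2,\dots,\pi_k$ lie in $q_0^\perp$, so the sum is at least $\sigma_{n-1}^2\sin^2\angle(q,q_0)$.

\textbf{Part (ii).} Use the basis $q_1,\dots,q_n$, so that $q=x$. The proxies contribute exactly the first two terms of \eqref{eq:Delta}. Fix $d\in\{3,4\}$, so $K_d=\sum_j\kappa_{d,j}e_j^{\otimes d}$. Let $n_r$ be the norm of the component of $K_d$ whose first $r$ indices are along $x$ and whose other indices are in $x^\perp$. The contribution of $K_d$ to $D(q)^2$ is $D_d^2=\sum_{r=1}^{d-1}\binom dr n_r^2$.

Put $c_j=\kappa_{d,j}x_j$. Contracting one index of $K_d$ with $x$ gives a tensor of squared norm $\sum_jc_j^2=\sum_{r=1}^d\binom{d-1}{r-1}n_r^2$. Subtracting $n_d^2$, we find
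\[
V:=\sum_{r=1}^{d-1}\binom{d-1}{r-1}n_r^2=\sum_jc_j^2-\Bigl(\sum_jc_jx_j^{d-1}\Bigr)^2 .
\]
Comparing binomial coefficients gives $V\le D_d^2\le dV$. Let $V_0=\sum_jc_j^2(1-x_j^2)$. Since $|x_j|^{d-1}\le x_j^2$ and $\sum_jx_j^2=1$, Cauchy--Schwarz gives $(\sum_jc_jx_j^{d-1})^2\le\sum_jc_j^2x_j^2$. Thus $V\ge V_0$. In the other direction,
\[
V\le\sum_jc_j^2(1-x_j^{2d-2})+\sum_{j\ne l}|c_jc_l|x_j^2x_l^2\le(d-1)V_0+\sum_jc_j^2\sum_{l\ne j}x_l^4\le dV_0 .
\]
Hence $V_0\le D_d^2\le16V_0$. Summing over $d$ proves (ii).

\textbf{Part (iii).} Let $j$ maximize $|x_j|$, and choose the sign of $x$ so that $x_j>0$. Then $x_j^2\ge1/n$, and $x_l^2\le1/2$ for $l\ne j$. Let $R$ be the plane rotation taking $e_j$ to $x$. We have $\|Re_j-e_j\|^2=2(1-x_j)$, and $\|Re_l-e_l\|^2=2x_l^2/(1+x_j)$ for $l\ne j$. So for every $l$,
\[
\|Re_l-e_l\|^2\le2n\,x_l^2(1-x_l^2).
\]
Let $\sigma$ exchange $1$ and $j$. Define $K_d^*=\sum_l\kappa_{d,l}(Re_l)^{\otimes d}$ and $\pi_l^*=\psi_lRe_{\sigma(l)}$. This has diagonal form in the basis $(Re_{\sigma(l)})_l$, whose first vector is $x$. The last display bounds $\|K_d^*-K_d\|$ by $C_n\Delta(q)$, and likewise $\|\pi_l^*-\pi_l\|$ when $\sigma(l)=l$. If $j\ne1$, the other proxy terms are controlled by $\psi_1^2\le2\Delta(q)^2$ and $\psi_j^2\le n\Delta(q)^2$.
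\end{proof}

\begin{proof}[Proof of the corollary]
Any admissible target direction has $D=0$, so $\rho>0$ suffices by (i). If $\rho=0$, then $\psi_1=\psi_j=0$ for some $j\ge2$, and exchanging shocks $1$ and $j$ gives another admissible representation.

Now let $\psi_1,\dots,\psi_k\ne0$, which fixes the first $k$ columns up to sign. Let $q$ be any column of another admissible rotation. Then $D_3=D_4=0$ at $q$, so $\kappa_j^2x_j^2(1-x_j^2)=0$ for all $j$. Each $q_j$ with $\kappa_j\ne0$ is therefore parallel or orthogonal to every column of that rotation, and so is one of its columns up to sign. One further column is determined by orthogonality. Conversely, two shocks with no proxy and with $\kappa_j=0$ can be rotated freely without violating the diagonal model.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wald}}\label{app:wald}
Write $\bar\eta=(\theta,\bar\mu(\theta,q))$. With probability tending to one, $\hat W$ is well conditioned. On that event, for all $(\theta,q)$,
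\begin{equation}\label{eq:triangle}
\sqrt T\|\bar\eta-\eta_0\|\le C\{\AR(\theta,q)^{1/2}+\|Z_T\|\}.
\end{equation}
When $\rho>0$, let $w_0,s_0$ be evaluated at the truth with $W=\hat W$, and put $\zeta_T=\langle w_0,Z_T\rangle_{\hat W}/s_0$.

\begin{lemma}\label{lem:expand}
Along a regular sequence that satisfies Assumption~\ref{as:f} and $N\to\infty$, we have $s_0/s_T\xrightarrow{p}1$ and $\zeta_T\xrightarrow{d}\mathcal N(0,1)$. Uniformly over $\{(\theta,q):\AR(\theta,q)\le N^{1/2}\}$,
\[
S(\theta,q)=\zeta_T-\frac{\sqrt T\{f(\theta,q)-\beta_0\}}{s_0}+o_p(1),\qquad \frac{s}{s_0}\xrightarrow{p}1,\qquad \gamma(\theta,q)\xrightarrow{p}0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:metric}, $w_0=w_T+o_p(s_T)$. Since $w_T$ is nonrandom, Lemma~\ref{lem:first} gives the first two claims. On the stated set, with probability tending to one, \eqref{eq:triangle} gives $\epsilon=\|\bar\eta-\eta_0\|\le CN^{1/4}T^{-1/2}$. Hence
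\[
\epsilon/\rho\le CN^{-3/4},\qquad \sqrt T\epsilon^2/\rho\le CN^{-1/2}.
\]
In particular $\rho(\bar\mu)\ge\rho/2$ eventually, so $\gamma\to0$. Lemma~\ref{lem:linear} gives $s/s_0\to1$ and $\|w/s-w_0/s_0\|\le CN^{-3/4}$. Since $\sqrt T\|\hat\eta-\bar\eta\|\le CN^{1/4}$,
\[
S=\zeta_T-\sqrt T\langle w_0,\bar\eta-\eta_0\rangle_{\hat W}/s_0+O(N^{-1/2}).
\]
The first inequality in Lemma~\ref{lem:linear}(ii) replaces the inner product by $f(\theta,q)-\beta_0$, at a further cost of $O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of the proposition]
A minimizer exists because the criterion, concentrated in $\theta$, is continuous on the sphere. We have $\AR(\tilde\theta,\tilde q)\le|Z_T|_{\hat W}^2=O_p(1)$, so \eqref{eq:triangle} gives $D(\tilde q)=O_p(T^{-1/2})$.

Every vector $G\xi$ is the velocity of a curve of model points, namely $r\mapsto(\theta+r\dot\theta,e^{rM_{q,a}}\cdot(\mu+r\dot\mu))$. The first-order condition therefore gives $S(\tilde\theta,\tilde q)=0$. By Lemma~\ref{lem:expand}, $\tilde s/s_T\xrightarrow{p}1$ and
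\begin{equation}\label{eq:lin}
\sqrt T(\tilde\beta-\beta_0)/s_0=\zeta_T+o_p(1),
\end{equation}
which proves the normal limit.

In the diagonal model, let $a=\sum_{j\ge2}a_jq_j$. Applying $M_{q_0,a}$ to each of the $d$ indices of each tensor $q_j^{\otimes d}$ produces mutually orthogonal tensors, because $d\ge3$. Adding the proxy terms gives
\[
\|M_{q_0,a}*\mu_0\|^2=\sum_{j\ge2}(\lambda_1^2+\lambda_j^2)a_j^2 .
\]
Now $s_T\asymp\sup_\xi|\nabla_0'\xi|/\|G_0\xi\|$. By \eqref{eq:G}, the square of this supremum is $\|\partial f/\partial\theta\|^2$ plus the sum in \eqref{eq:order}. The first term is bounded above, and the sum is bounded away from zero. This proves \eqref{eq:order}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:impossible}}\label{app:impossible}
We use the following standard fact here and in Appendix~\ref{app:optimal}. Suppose the likelihood ratios $\Lambda_{T,j}=dP^j_T/dP_T$, $j\le J$, converge jointly in law under $P_T$ to variables $\Lambda_j$ with mean one. They are then uniformly integrable, so for disjoint events $\mathcal E_{T,j}$,
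\begin{equation}\label{eq:bayes}
\limsup_T\sum_jP_T^j(\mathcal E_{T,j})\le\lim_T\E\max_j\Lambda_{T,j}=\E\max_j\Lambda_j .
\end{equation}

\begin{proof}
\textbf{Part (i).} Let $j\ge2$ minimize $\psi_j^2$, so that $\Delta(q_j)=\rho=O(T^{-1/2})$. For $q=q_j$, the construction in Proposition~\ref{prop:ident}(iii) has $R=I$ and leaves $K_3$ and $K_4$ unchanged. Lemma~\ref{lem:tilt} gives the second sequence. By contiguity, an estimator that is consistent for $q_0$ along the first sequence also approaches $q_0$ along the second, where the truth is $q_j\perp q_0$.

\textbf{Part (ii).} Let $P_T$ be the law with $m_t=v_t$, and put $Y_T=T^{-1/2}\sum_tm_t\varepsilon_t$. Then
\[
\log\Lambda_{T,j}=cY_{T,j}-\frac{c^2}{2T}\sum_t\varepsilon_{j,t}^2\xrightarrow{d}cY_j-\frac{c^2}2
\]
jointly in $j$, with $Y\sim\mathcal N(0,I_n)$. The events $\{\angle(\check q,q_j)<\pi/4\}$ are disjoint. By symmetry and a Gaussian change of measure,
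\[
\frac1n\E\max_je^{cY_j-c^2/2}=\Pr\Bigl(Y_1+c>\max_{j\ge2}Y_j\Bigr)=\int\Phi(y+c)^{n-1}d\Phi(y).
\]
The bound follows from \eqref{eq:bayes}.

For attainment, $T^{-1/2}\sum_tm_t\hat u_t=BY_T+o_p(1)$ under $P_T$, and by contiguity under each $P^j_T$. The scaled covariances of $m_t$ with the estimated shocks thus equal $Y_T+o_p(1)$, up to order. Under $P_T^j$ we have $Y_T\xrightarrow{d}\mathcal N(ce_j,I_n)$, so the rule selects shock $j$ with the stated limiting probability.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:robust}}\label{app:robust}
\begin{proof}
\textbf{Part (i).} It suffices to show that every subsequence has a further subsequence along which $(\theta_0,q_0)$ is rejected with limiting probability at most $\alpha$.

Let the columns of $E_T$ be an orthonormal basis of $\{0\}\times L_{q_0}$. Pass to a subsequence with $E_T\to E$ and $\Omega_T^{-1}\to W$. At $(\theta_0,q_0)$ we have $\sqrt T(\bar\eta-\eta_0)=E_TU_T$ and $\sqrt T(\hat\eta-\bar\eta)=Y_T$, where
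\[
U_T=(E_T'\hat WE_T)^{-1}E_T'\hat WZ_T,\qquad Y_T=Z_T-E_TU_T .
\]
By Lemma~\ref{lem:first}, $(U_T,Y_T)\xrightarrow{d}(U,Y)$ with $U$ and $Y$ independent. The vector $U$ is a nondegenerate Gaussian. The vector $Y$ is standard normal, for the inner product $\langle\cdot,\cdot\rangle_W$, on the $W$-orthogonal complement of the range of $E$. Hence $\AR(\theta_0,q_0)\xrightarrow{d}|Y|_W^2\sim\chi^2_{r_0}$.

We can write $\gamma(\theta_0,q_0)=\gamma_T(U_T)$ for nonrandom functions $\gamma_T$. They take values in $[0,\alpha/2]$ and are uniformly Lipschitz, because $\rho(\cdot)$ is homogeneous and $1$-Lipschitz. By Arzel\`a--Ascoli, they converge locally uniformly along a subsequence to some $\gamma_\infty$. If $\nabla=0$ along a subsequence, only the first test can reject, and the claim follows. So assume $\nabla\ne0$.

At $(\theta_0,q_0,\bar\mu)$ the gradient $\nabla$ is nonrandom, and the Jacobian is an affine function $G_T(U_T)$. Consider the vector of polynomials
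\[
p_T(u)=G_T(u)\operatorname{adj}\{G_T(u)'WG_T(u)\}\nabla .
\]
Its degree is bounded independently of $T$. If $G_T(u)$ is injective, $p_T(u)$ is a positive multiple of the nonzero vector $w$ computed with weight $W$. Otherwise $p_T(u)=0$. By \eqref{eq:G}, $G_T(u)$ is injective whenever the fitted $\pi_1$ is nonzero, so $p_T$ is not the zero polynomial. Also $E_T'Wp_T(u)=0$ for all $u$, because $f$ does not depend on $\mu$.

Divide $p_T$ by the norm of its coefficient vector, and pass to a subsequence on which the coefficients converge. The limit $p$ is a nonzero polynomial vector with $E'Wp\equiv0$. Since $U$ has a density, $p(U)\ne0$ almost surely. So $G_T(U_T)$ is injective with probability tending to one. By \eqref{eq:metric}, using $\hat W$ in place of $W$ changes $w/s$ by $o_p(1)$. Therefore, at $(\theta_0,q_0)$,
\[
(\AR,\,S,\,\gamma)\xrightarrow{d}\Bigl(|Y|_W^2,\ \frac{\langle p(U),Y\rangle_W}{|p(U)|_W},\ \gamma_\infty(U)\Bigr).
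\]
Given $U$, the first coordinate is $\chi^2_{r_0}$, the second is standard normal, and the third is constant. Rejection implies that the $p$-value of $\AR$ is at most $\gamma$, or that the $p$-value of $S^2$ is at most $\alpha-\gamma$. This is a closed set of triples. Under the limit law its conditional probability is at most $\gamma_\infty(U)+\{\alpha-\gamma_\infty(U)\}=\alpha$. The portmanteau theorem completes the argument.

\textbf{Part (ii).} A Chernoff bound gives $\chi^2_{r_0,1-\gamma}\le2r_0+4\log(1/\gamma)$. By \eqref{eq:triangle}, $\sqrt T\rho(\bar\mu)\le N+C(\AR^{1/2}+\|Z_T\|)$. Every accepted pair thus satisfies
\[
\AR\le C+8\log(2+N)+8\log(1+C\AR^{1/2})+8\log(1+C\|Z_T\|).
\]
Consequently, along any regular sequence,
\begin{equation}\label{eq:supAR}
\sup_{\text{accepted}}\AR(\theta,q)\le C\log(2+N)+O_p(1).
\end{equation}
Now let $N\to\infty$. With probability tending to one, all accepted pairs have $\AR\le N^{1/2}$. On the set where $\AR\le N^{1/2}$, Lemma~\ref{lem:expand} and \eqref{eq:lin} give, uniformly,
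\begin{equation}\label{eq:SW}
S(\theta,q)=\sqrt T\{\tilde\beta-f(\theta,q)\}/s_0+o_p(1),\qquad\gamma(\theta,q)=o_p(1).
\end{equation}
The second critical value in \eqref{eq:accept} tends to $z^2$, and $\tilde s/s_0\xrightarrow{p}1$. This proves the outer inclusion.

For the inner inclusion, Lemma~\ref{lem:linear} shows that the response at $\eta[xw_0/s_0]$ is continuous in the scalar $x$ and equals
\begin{equation}\label{eq:path}
\beta_0+s_0\{x+O(x^2/\rho)\},\qquad |x|\le c\rho .
\end{equation}
By the intermediate value theorem, each $\beta$ in the inner interval is attained at some $x=O_p(T^{-1/2})$, uniformly in $\beta$. The corresponding pair $(\theta,q)$ has $\AR=O_p(1)$. It passes the first test because $\gamma\to0$, and the second by \eqref{eq:SW}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:optimal}}\label{app:optimal}
\begin{proof}
\textbf{Part (i).} We first show that every model point with $\|\theta-\theta_0\|\le c$ and $f(\theta,q)=\beta$ satisfies
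\begin{equation}\label{eq:dT}
d_T(\beta)\le C\sqrt T\|\eta-\eta_0\| .
\end{equation}
The vector $g_\beta=b(\theta_0)-\beta e_1$ has norm at least $c$, and $|g_\beta'q|=|\{b(\theta_0)-b(\theta)\}'q|\le C\|\theta-\theta_0\|$. So $q$ is within $C\|\theta-\theta_0\|$ of the unit sphere of $g_\beta^\perp$. Since $g_\beta\notin\R e_1$, the points of that sphere with nonzero first coordinate are dense in it, and at these points $f(\theta_0,\cdot)=\beta$. As $D$ is Lipschitz and $D(q)\le\|\mu-\mu_0\|$, \eqref{eq:dT} follows.

By passing to subsequences we may assume that $N$ is bounded or that $N\to\infty$. In the first case, \eqref{eq:triangle}, \eqref{eq:supAR} and \eqref{eq:dT} give $\sup_{\beta\in\mathcal C_T}d_T(\beta)=O_p(1)$. In the second, Proposition~\ref{prop:robust}(ii) and \eqref{eq:path} show that every $\beta\in\mathcal C_T$ is the response at a model point within $O_p(T^{-1/2})$ of $\eta_0$, uniformly in $\beta$. The same bound then follows from \eqref{eq:dT}. This proves (i).

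\textbf{Part (ii).} Along a subsequence there are directions $q^*_T$ with $f(\theta_0,q_T^*)=\beta_T$ and $D(q_T^*)=O(T^{-1/2})$. Let $\mu_T^*$ be the projection of $\mu_0$ on $L_{q_T^*}$. Lemma~\ref{lem:tilt} gives a contiguous regular sequence whose true response is $\beta_T$; off the subsequence, use $P_T$. If $P_T(\beta_T\in\mathcal C_T')\to0$, contiguity makes the coverage under $P_T^*$ tend to zero along the subsequence. This contradicts validity.

\textbf{Part (iii).} Take $W=\Omega_T^{-1}$. Let $w^-$ be $w_T$ with its slope component set to zero; it lies in the range of $G_0$. Since $\Omega_T$ is block diagonal, the slope component of $w_T$ is the slope block of $\Omega_T$ times the gradient of $f$ in the slopes. It is bounded, and it is zero if $h=0$. In both cases of the statement, $|w^-|_W/s_T\to1$.

Fix $\ell\in(\ell_0,2z)$ with $\ell>0$, and an integer $J$. For $j=1,\dots,J$, put $v_j=j\ell T^{-1/2}w^-/|w^-|_W$. By Lemma~\ref{lem:linear}, $\eta[v_j]=\eta_0+v_j+o(T^{-1/2})$, the slopes are unchanged, and the response is
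\[
\beta_{T,j}=\beta_0+s_T\{j\ell+o(1)\}/\sqrt T .
\]
Lemma~\ref{lem:tilt} gives regular sequences $P_T^j$ with these parameters. Their likelihood ratios converge jointly to $\exp(j\ell\zeta-j^2\ell^2/2)$, where $\zeta\sim\mathcal N(0,1)$.

Suppose a valid set satisfies the diameter bound with probability tending to one. By contiguity it does so under each $P_T^j$. Let $\mathcal E_{T,j}$ be the event that it satisfies the bound and contains $\beta_{T,j}$. For large $T$ these events are disjoint. Validity and \eqref{eq:bayes} give
\[
J(1-\alpha)\le\int\max_{j\le J}\Phi'(y-j\ell)\,dy=1+(J-1)\{2\Phi(\ell/2)-1\}.
\]
Letting $J\to\infty$ yields $\ell\ge2z$, a contradiction.

\textbf{Part (iv).} We show that the alternatives can be chosen in the diagonal model. For (ii), take $\mu_T^*$ from Proposition~\ref{prop:ident}(iii), and use $\Delta\le D$.

For (iii), hold the slopes fixed and let $B_0$ be the true impact matrix. Use as coordinates for $(H,\mu)$ the cumulants of orders two to four of $B_0^{-1}u_t$ and its covariances with $m_t$. Call a coordinate \emph{mixed} if it involves both the group $(\varepsilon_{1,t},m_{1,t})$ and the group of remaining variables, and \emph{pure} otherwise.

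The influence functions of the cumulants of a vector $X$ are the derivatives at $r=0$ of the formal series $\exp\{r'X-\mathcal K(r)\}-1$, where $\mathcal K$ is the cumulant generating series. Under independence the exponential factors over the two groups. So a mixed coordinate has as influence function a product of two centered functions, one of each group. A pure coordinate has a function of one group. These are uncorrelated, and hence pure and mixed directions are $W$-orthogonal.

Changing pure coordinates preserves the restrictions of the model and the line spanned by $B_0e_1$. Pure directions therefore lie in the range of $G_0$ and leave $f$ unchanged, so $w^-$ is orthogonal to them. They have codimension $2(n-1)$ in the part of that range with zero slope component.

Next let $F$ be a matrix whose only nonzero entries are off-diagonal entries of its first row and column. The curve $u_t=B_0(I+rF)\varepsilon_t$ stays in the model, and its velocity at $r=0$ is a mixed direction. That velocity is zero only if $F=0$: the covariance forces $F$ to be skew-symmetric, and then \eqref{eq:G} applies. These velocities form a space of dimension $2(n-1)$, which is thus the orthogonal complement of the pure directions. So $w^-$ is the velocity for some $F$.

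Differentiating $Q=H^{-1}B$ along this curve gives $w^-=(\dot H,M*\mu_0)$, with the skew-symmetric matrix $M=QFQ'-H^{-1}\dot H$. Put $\Pi=I-q_0q_0'$, and split $M=M_{q_0,a}+M^\circ$ with $M^\circ=\Pi M\Pi$. Because $\Pi QFQ'\Pi=0$, we have $\|M^\circ\|\le C\|\dot H\|\le C|w^-|_W$. Thus $w^-=G_0(\dot H,a,M^\circ*\mu_0)$.

In the definition of $\eta[v_j]$, replace $\mu_0+rM^\circ*\mu_0$ by $e^{rM^\circ}\cdot\mu_0$, where $r=j\ell T^{-1/2}/|w^-|_W$. This changes the point by $O(T^{-1})$ and leaves $\theta$ and the target direction unchanged. The new moment vector is a rotation of $\mu_0$, so it has diagonal form. The proof of (iii) now applies within the diagonal model.
\end{proof}

\end{document}
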